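\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\tree}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sign-Coherence and Discrete Monodromy]{Sign-Coherence for Non-Integer Quivers\\ and Discrete Monodromy}
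\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quiver with real weights determines a group generated by symplectic transvections. We prove that this group is discrete if and only if every quiver obtained by mutating and duplicating vertices has sign-coherent $c$-vectors, and if and only if every weight of every such quiver is $2\cos(\pi/m)$ or at least $2$. This establishes, in all ranks, a stable form of a conjecture of Akagi and Yurikusa. For these quivers we also construct the $g$-vector fan and prove a Laurent phenomenon for Newton polytopes. The proof mutates tropical trees, and needs neither a categorification nor a scattering diagram.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Much of the combinatorics of a cluster algebra is governed by its $c$-vectors. Fomin and Zelevinsky~\cite{FZ} conjectured that these are \emph{sign-coherent}, meaning that no $c$-vector has entries of both signs. This was proved by Derksen, Weyman and Zelevinsky~\cite{DWZ} for skew-symmetric matrices, using quivers with potential, and by Gross, Hacking, Keel and Kontsevich~\cite{GHKK} for skew-symmetrizable ones, using scattering diagrams. Both proofs require the exchange matrix to have integer entries.

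The recursion for $c$-vectors makes sense over $\real$, but sign-coherence can then fail. Duffield and Tumarkin~\cite{DT1,DT2} proved it in types $H_4$, $H_3$ and $I_2(m)$, and categorified these types by means of weighted unfoldings to Dynkin quivers. Akagi and Chen~\cite{AC1} asked when it holds in general. They classified the sign-coherent quivers of rank $2$ and of finite type, and in~\cite{AC2} they settled the mutation-cyclic quivers of rank $3$. In rank $2$, the condition is that the weight belongs to the set
\[
\J=\{2\cos(\pi/m): m=2,3,4,\ldots\}\cup[2,\infty).
\]
Akagi and Yurikusa~\cite[Section~3]{AY} conjectured that this is the only obstruction: if all weights in a mutation class lie in $\J$, then all quivers in the class have sign-coherent $c$- and $g$-vectors. Since integers lie in $\J$, a proof must contain a proof of the classical theorem that makes no use of integrality.

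In this paper we give such a proof for classes that are also closed under \emph{duplication}, the operation of adding a copy of a vertex with the same arrows. We also determine when these classes are sign-coherent. The answer involves the \emph{monodromy group} $\Gamma_Q$ of a quiver $Q$, which is generated by the symplectic transvections along its vertices (Section~\ref{section-mon}).

\begin{thm}[Theorem~\ref{thm:Main}]\label{intro:Main}
Let $Q$ be a quiver with real weights, and let $\D(Q)$ be the class of quivers obtained from $Q$ by mutations and duplications. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item The group $\Gamma_Q$ is discrete.
\item All weights of all quivers in $\D(Q)$ belong to $\J$.
\item All quivers in $\D(Q)$ have sign-coherent $c$-vectors.
\end{enumerate}
\end{thm}

Further structure is obtained in~\cite{AC1,AY} under additional assumptions, which are conjectural in general (see~\cite[Conjectures~5.1 and~5.3]{AC1}). We show that discreteness implies these assumptions.

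\begin{thm}[Lemma~\ref{lem:Axis}, Corollary~\ref{cor:Fan}]\label{intro:Fan}
Suppose that $\Gamma_Q$ is discrete. Then the following hold for every initial quiver in $\D(Q)$.
\begin{enumerate}[label=(\alph*)]
\item A $c$-vector that lies on a coordinate axis is a standard basis vector up to sign.
\item The rows of every $G$-matrix are sign-coherent.
\item The cones spanned by the $G$-matrices and their faces form a simplicial fan.
\end{enumerate}
\end{thm}

With real exponents one cannot ask for cluster variables to be Laurent polynomials. One can still ask whether their Newton polytopes exist.

\begin{thm}[Theorem~\ref{thm:Polytopes}]
If $\Gamma_Q$ is discrete, then the exchange relations for $F$-polynomials have a unique solution in convex polytopes, where products are read as Minkowski sums and sums as convex hulls. Each of these polytopes lies in the positive orthant and contains the origin.
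\end{thm}

Integer skew-symmetrizable matrices have discrete monodromy, so we obtain a short elementary proof of the classical theorem. Non-integer examples arise from every finite list of cusp vectors of every Fuchsian group, and they include a non-empty open set of matrices of each size. Quivers with a transcendental weight are among them, and these have no weighted unfolding to a finite integer quiver.

We do \emph{not} prove the conjecture of Akagi and Yurikusa as stated. Closure under duplication is a strong additional hypothesis: types $H_3$ and $H_4$ are sign-coherent but have non-discrete monodromy, and we reach them only through their unfoldings. Remark~\ref{rem:Gap} describes what is missing.

The idea of the proof is to certify that a vector is positive by a tree, drawn in the dual space, whose leaves are simple roots. Our trees are modelled on the tropical discs behind scattering diagrams~\cite{GPS} and on attractor flow trees~\cite{AB}, and the way in which we mutate them follows the mutation invariance of~\cite{GHKK}. The new point is that a single tree can be mutated by itself, once each of its vertices carries a root of a Coxeter group. Mutation acts on this root by a simple reflection, so positivity follows from the theorem of Tits. Groups generated by symplectic transvections go back to singularity theory~\cite{Janssen}, and were brought close to cluster combinatorics in~\cite{SSVZ}.

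\medskip

The paper is organised as follows. Section~\ref{section-basics} fixes our conventions for mutations. In Section~\ref{section-mon}, we introduce the monodromy group and relate its discreteness to weights. Section~\ref{section-trees} defines the trees and shows how to mutate them. We deduce Theorems~\ref{intro:Main} and~\ref{intro:Fan} in Section~\ref{section-cg}, and construct the polytopes in Section~\ref{section-poly}. Section~\ref{section-ex} contains examples.

\section{Exchange matrices, quivers and their mutations}
\label{section-basics}

Throughout, a \emph{quiver} $Q$ is a real skew-symmetric $n\times n$ matrix $B=(b_{ij})$, drawn with an arrow $i\to j$ of \emph{weight} $b_{ij}$ whenever $b_{ij}>0$. We write $[b]_+=\max(b,0)$, and apply this to vectors entrywise. The \emph{mutation} $Q'=\mu_k(Q)$ has entries
\begin{equation}\label{eq:Mut}
b'_{ij}=\begin{cases}-b_{ij}&\text{if } k\in\{i,j\},\\
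b_{ij}+b_{ik}[\eps b_{kj}]_++[-\eps b_{ik}]_+b_{kj}&\text{otherwise},\end{cases}
\end{equation}
which do not depend on the choice of $\eps=\pm1$.

Let $V=\real^n$ have basis $e_1,\ldots,e_n$ and skew-symmetric form $\omega(e_i,e_j)=b_{ij}$. The \emph{transvection} along $v\in V$ is the isometry
\[
T_v(a)=a+\omega(a,v)v.
\]
Note that $T_{-v}=T_v$, and that $gT_vg^{-1}=T_{gv}$ for every isometry $g$. Denote by $V'$, $e_i'$ and $\omega'$ the corresponding data for $Q'$. For $\eps=\pm1$, define a linear map $\phi_\eps\colon V\to V'$ by
\[
\phi_\eps(e_k)=-e_k',\qquad \phi_\eps(e_j)=e_j'+[-\eps b_{jk}]_+e_k'\quad(j\neq k).
\]

\begin{lem}\label{lem:Phi}
The maps $\phi_\eps$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\phi_\eps$ is an isometry, and changes only the $k$-th coordinate of a vector.
\item $\phi_\eps^{-1}$ is the map $\phi_{-\eps}$ of the reverse mutation. Explicitly, $\phi_\eps^{-1}(e_j')=e_j+[-\eps b_{jk}]_+e_k$ for $j\ne k$.
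\item $\phi_{-\eps}=\phi_\eps T_{e_k}^{-\eps}$. That is, $\phi_{-\eps}(a)=\phi_\eps(a)+\eps\,\omega(a,e_k)e_k'$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) restates~\eqref{eq:Mut}. Part (b) follows from $b'_{jk}=-b_{jk}$, and part (c) follows from $[b]_+-[-b]_+=b$.
\end{proof}

We call the elements of $V^*$ \emph{points}. The \emph{mutation of a point} $x$ is
\[
\mu_k(x)=x\circ\phi_\eps^{-1}\in (V')^*,\qquad\text{where }\eps\, x(e_k)\geq0.
\]
When $x(e_k)=0$, both signs give the same result. In coordinates, this is the rule~\eqref{eq:Mut} for an additional row of $B$.

Let $\tree_n$ be the $n$-regular tree with edges labelled by $1,\ldots,n$. Attach $Q$ to one of its vertices, and mutate along the edges to obtain $Q_t$, $V_t$ and $\omega_t$ for every $t\in\tree_n$. We write $e_i$ for the basis of each $V_t$ when no confusion can arise. Composing mutations of points gives piecewise linear homeomorphisms $\mu_{t,u}\colon V_t^*\to V_u^*$.

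\begin{defn}
The \emph{$C$-matrix} $C^t_u$ with initial vertex $t$ is the matrix whose $i$-th row is $\mu_{t,u}(e_i^*)$. Its columns, for all $u\in\tree_n$, are the \emph{$c$-vectors} of $Q_t$. A non-zero vector is \emph{sign-coherent} if its entries are all non-negative or all non-positive, and we then denote its sign by $\sgn$.
\end{defn}

\begin{lem}[\cite{AC1,AY}]\label{lem:Rank2}
If the $c$-vectors of $Q$ are sign-coherent, then its weights lie in $\J$.
\end{lem}
\begin{proof}
Suppose that $b_{ij}=2\cos\theta$, where $0<\theta<\pi/2$ and $\pi/\theta\notin\integer$. Mutate alternately at $i$ and $j$, starting at $i$. By induction, for $r\leq\pi/\theta$ the $r$-th step produces the $c$-vector $(\sin((r+1)\theta)e_i+\sin(r\theta)e_j)/\sin\theta$. For $r=\lfloor\pi/\theta\rfloor$, this has entries of both signs.
\end{proof}

\section{Monodromy and duplication}
\label{section-mon}

In this section we show that conditions (a) and (b) of Theorem~\ref{intro:Main} are both equivalent to a numerical condition (J), which is the form in which we will use them.

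\subsection{The monodromy group}

\begin{defn}
Let $\widetilde\Gamma_Q$ be the group generated by $T_{e_1},\ldots,T_{e_n}$. The \emph{monodromy group} $\Gamma_Q$ is its image in $\Sp(\ol V)$, where $\ol V=V/\ker\omega$. The set of \emph{vanishing cycles} of $Q$ is
\[
\R_Q=\{\pm\gamma e_i:\gamma\in\widetilde\Gamma_Q,\ 1\leq i\leq n\}.
\]
We say that $Q$ \emph{satisfies} (J) if $|\omega(a,a')|\in\J$ for all $a,a'\in\R_Q$.
\end{defn}

For vectors $v_1,\ldots,v_m\in V$, write $Q(v_1,\ldots,v_m)$ for the quiver with matrix $(\omega(v_i,v_j))$.

\begin{lem}\label{lem:Tuples}
Let $P=Q(v_1,\ldots,v_m)$, where $v_1,\ldots,v_m\in\R_Q$.
\begin{enumerate}[label=(\alph*)]
\item The linear map $e_i\mapsto v_i$ preserves the forms and sends $\R_P$ into $\R_Q$. In particular, if $Q$ satisfies \textup{(J)}, then so does $P$.
\item For either sign $\eps$, we have $\mu_k(P)=Q(v_1',\ldots,v_m')$. Here $v_k'=-v_k$, and for $j\neq k$,
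\[
v_j'=\begin{cases}T_{v_k}^{\eps}(v_j)&\text{if }\eps\,\omega(v_j,v_k)>0,\\ v_j&\text{otherwise}.\end{cases}
\]
\item For $Q'=\mu_k(Q)$, we have $\phi_\eps(\R_Q)=\R_{Q'}$.
\end{enumerate}
\end{lem}
\begin{proof}
The map in (a) intertwines $T_{e_i}$ with $T_{v_i}$, and $T_{v_i}\in\widetilde\Gamma_Q$. This proves (a). The vector $v_j'$ is the image of $\phi_{-\eps}^{-1}(e_j')$ under this map, so (b) follows from Lemma~\ref{lem:Phi}. Together, (a) and (b) give $\phi_{\eps}^{-1}(\R_{Q'})\subseteq\R_Q$. The reverse mutation gives the opposite inclusion.
\end{proof}

We will use a classical theorem of Hecke~\cite{Hecke}: for $\lambda>0$, the group of M\"obius transformations generated by $z\mapsto z+\lambda$ and $z\mapsto-1/z$ is discrete if and only if $\lambda\in\J$.

\begin{prop}\label{prop:Discrete}
The group $\Gamma_Q$ is discrete if and only if $Q$ satisfies \textup{(J)}.
\end{prop}
\begin{proof}
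Suppose that $\Gamma_Q$ is discrete, and let $a,a'\in\R_Q$ with $\lambda=\omega(a,a')>0$. The images of $a$ and $a'$ span a symplectic plane in $\ol V$. The transvections $T_a$ and $T_{a'}$ fix its orthogonal complement pointwise, and act on the plane by
\[
\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}.
\]
These matrices generate a subgroup of index at most two in Hecke's group. Hence $\lambda\in\J$.

Conversely, suppose that (J) holds. The group $\Gamma_Q$ is the product of the monodromy groups of the connected components of $Q$. So we may assume that $Q$ is connected and $n\geq2$. Identify $\mathfrak{sp}(\ol V)$ with $S^2\ol V$, equipped with the Poisson bracket of $\omega$, and let $v_i$ be the image of $e_i$ in $\ol V$. Then $\log T_{v_i}$ is a non-zero multiple of $v_i^2$. We have
\[
\{v_iv_j,v_k^2\}=2b_{jk}v_iv_k+2b_{ik}v_jv_k.
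\]
By induction on the distance from $i$ to $k$ in $Q$, the Lie algebra generated by $v_1^2,\ldots,v_n^2$ contains every $v_iv_k$. It is therefore all of $\mathfrak{sp}(\ol V)$.

Let $\mathfrak h$ be the Lie algebra of the closure of $\Gamma_Q$. It is stable under the unipotent operators $\operatorname{Ad}T_{v_i}$, and hence under their logarithms. So $\mathfrak h$ is an ideal of the simple Lie algebra $\mathfrak{sp}(\ol V)$. If $\mathfrak h\neq0$, then $\Gamma_Q$ is dense in $\Sp(\ol V)$, which is transitive on non-zero vectors. The numbers $\omega(\gamma v_1,v_1)$ with $\gamma\in\Gamma_Q$ are then dense in $\real$, contradicting (J). Thus $\mathfrak h=0$.
\end{proof}

\subsection{Duplication}

\begin{defn}
The \emph{duplication} of $Q$ at a vertex $k$ is the quiver $Q(e_1,\ldots,e_n,e_k)$. We denote by $\D(Q)$ the smallest class of quivers that contains $Q$ and is closed under mutations and duplications.
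\end{defn}

\begin{prop}\label{prop:Dup}
The quiver $Q$ satisfies \textup{(J)} if and only if all weights of all quivers in $\D(Q)$ lie in $\J$. In this case, every quiver in $\D(Q)$ satisfies \textup{(J)}.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:Tuples}(b), every member of $\D(Q)$ has the form $Q(v_1,\ldots,v_m)$ with $v_i\in\R_Q$. Together with Lemma~\ref{lem:Tuples}(a), this proves the last statement and the `only if' part.

For the converse, call a tuple $(v_1,\ldots,v_m)$ of vanishing cycles \emph{attainable} if its quiver lies in $\D(Q)$. We may append $v_k$ to an attainable tuple. We may also append $-v_k$. To do so, mutate at $k$, duplicate $k$, and mutate at $k$ again; the new vertex is not adjacent to $k$, so the second mutation leaves its arrows unchanged.

Now fix $i$, $k$ and $\eps$. Append all the vectors $-v_j$ and one more copy of $v_k$, and mutate at this copy. By Lemma~\ref{lem:Tuples}(b), we obtain an attainable tuple that contains one of $\pm v_j$ for every $j$, and also one of $\pm T_{v_k}^\eps(v_i)$. Starting from $(e_1,\ldots,e_n)$ and repeating this step, we see that any two vanishing cycles $a,a'$ occur, up to sign, in a common attainable tuple. So $|\omega(a,a')|$ is zero or a weight of a member of $\D(Q)$.
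\end{proof}

\section{Trees and their mutations}
\label{section-trees}

Throughout this section we assume that $Q$ satisfies (J). By Proposition~\ref{prop:Dup}, so does every $Q_t$.

\subsection{Root systems}

Let $a_1,\ldots,a_r\in\R_Q$, and let $\alpha_1,\ldots,\alpha_r$ be the standard basis of $\real^r$. Define reflections $\rho_i$ of $\real^r$ as follows: $\rho_i$ replaces the $i$-th coordinate of a vector $\beta$ by
\begin{equation}\label{eq:Refl}
-\beta_i+\sum_{j\neq i}|\omega(a_i,a_j)|\,\beta_j,
\end{equation}
and leaves the other coordinates unchanged. Let $\Phi(a_1,\ldots,a_r)$ be the union of the orbits of $\alpha_1,\ldots,\alpha_r$ under the group generated by the $\rho_i$. We call its elements \emph{roots}.

The numbers $|\omega(a_i,a_j)|$ lie in $\J$, so this is a geometric representation of a Coxeter group. The following theorem of Tits therefore applies; see~\cite[Proposition~4.2.5]{BB}, which allows arbitrary real values at least $2$.

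\begin{thm}\label{thm:Tits}
Every root in $\Phi(a_1,\ldots,a_r)$ is sign-coherent.
\end{thm}

The reflections preserve a quadratic form that takes the value $2$ on each $\alpha_i$. Hence the only positive root proportional to $\alpha_i$ is $\alpha_i$ itself. Note also that a root remains a root if we lengthen the list $a_1,\ldots,a_r$ and give the new entries coefficient zero.

\subsection{Definitions and basic properties}

Let $K\subset\real$ be the countable field generated by the entries of $B$. All the maps $\phi_\eps$ and all vanishing cycles are defined over $K$. For a point $x\in V^*$ and a vector $a\in V$, put
\[
Z(x)=\{v\in K^n:x(v)=0\},\qquad \wh a=\omega(a,-)\in V^*.
\]

\begin{defn}
A pair $(x,a)\in V^*\times\R_Q$ is \emph{regular} if
\[
\{v\in Z(x):\omega(a,v)=0\}=Ka.
\]
\end{defn}

\begin{lem}\label{lem:Regular}
Let $(x,a)$ be regular, and let $y=x+s\wh a$ with $s\in\real$.
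\begin{enumerate}[label=(\alph*)]
\item The pair $(y,a)$ is regular.
\item If $v\in Z(y)\setminus Ka$, then $\omega(a,v)\neq0$ and $Z(y)=Ka\oplus Kv$. If moreover $v\in\R_Q$, then $(y,v)$ is regular.
\end{enumerate}
\end{lem}
\begin{proof}
The points $x$ and $y$ agree on the kernel of $\wh a$, which gives (a). So the restriction of $\wh a$ to $Z(y)$ has kernel $Ka$. Under the hypothesis of (b), $Z(y)$ is therefore a plane on which $\omega$ is non-degenerate, and the claims follow.
\end{proof}

\begin{defn}\label{def:Tree}
We define \emph{admissible} pairs for $Q$ by induction on their \emph{depth}.
\begin{enumerate}[label=(T\arabic*)]
\item Every regular pair $(x,e_i)$ is admissible of depth $0$.
\item A regular pair $(x,a)$ is admissible of depth at most $h+1$ if there are
\begin{itemize}
\item a point $y=x+s\wh a$ with $s>0$,
\item admissible pairs $(y,a_1),\ldots,(y,a_r)$ of depth at most $h$, with no two of the $a_i$ proportional, and
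\item a positive root $\beta\in\Phi(a_1,\ldots,a_r)$ such that $a=\sum_i\beta_ia_i$.
\end{itemize}
\end{enumerate}
The \emph{stem} of the pair is the ray $x+\real_{\geq0}\wh e_i$ in case (T1), and the segment from $x$ to $y$ in case (T2).
\end{defn}

We allow $r=1$, and we allow some of the $\beta_i$ to vanish. Drawing all the stems that occur in the definition gives a finite tree in $V^*$. It starts at $x$, and its unbounded edges lie in coordinate hyperplanes.

\begin{lem}\label{lem:Positive}
If $(x,a)$ is admissible, then $a$ has non-negative entries. If moreover $a$ is proportional to $e_k$, then $a=e_k$.
\end{lem}
\begin{proof}
We use induction on the depth, and the first claim is immediate. Suppose that $a$ is proportional to $e_k$ in case (T2). Then so is every $a_i$ with $\beta_i>0$. There can be only one such $i$. Hence $\beta=\alpha_i$ and $a=a_i=e_k$.
\end{proof}

\subsection{Mutation of trees}

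Fix a vertex $k$, and let $(x,a)$ be admissible with $a\neq e_k$. Define the \emph{side} of $(x,a)$ to be the sign of $x(e_k)$ if this is non-zero, and the sign of $\omega(a,e_k)$ otherwise. This is well-defined by Lemmas~\ref{lem:Regular}(b) and~\ref{lem:Positive}. It records the side of the hyperplane $e_k^\perp$ on which the stem sets off.

\begin{thm}\label{thm:Tree}
Let $(x,a)$ be admissible for $Q$ with $a\neq e_k$, and let $\eps$ be its side. Then $(\mu_k(x),\phi_\eps(a))$ is admissible for $\mu_k(Q)$.
\end{thm}
\begin{proof}
Write $x'=\mu_k(x)=x\circ\phi_\eps^{-1}$ and $a'=\phi_\eps(a)$. The map $\phi_\eps$ is an isometry defined over $K$ and preserves vanishing cycles, so $(x',a')$ is regular. For the same reason,
\begin{equation}\label{eq:Stem}
\mu_k(y)=x'+s\,\wh{a'}\qquad\text{whenever } y=x+s\wh a\text{ and }\eps\,y(e_k)\geq0.
\end{equation}
The main step is the following.

\smallskip
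\noindent\emph{Claim.} Suppose that $(x,a)$ is given by (T2) with $\eps\,y(e_k)\geq0$, and that the theorem holds for those pairs $(y,a_i)$ with $a_i\neq e_k$. Then it holds for $(x,a)$.
\smallskip

Put $y'=\mu_k(y)$. Suppose first that $y(e_k)\neq0$. Then no $a_i$ equals $e_k$, and every $(y,a_i)$ has side $\eps$. The pairs $(y',\phi_\eps(a_i))$ are admissible and define the same root system as before. By~\eqref{eq:Stem}, they satisfy (T2) for $(x',a')$, with the same root $\beta$.

Now suppose that $y(e_k)=0$. By Lemma~\ref{lem:Regular}(b), we have $\omega(a,e_k)\neq0$ and $Z(y)=Ka\oplus Ke_k$, and the pair $(y,e_k)$ is regular. Since $x(e_k)=-s\,\omega(a,e_k)$, the sign of $\omega(a,e_k)$ is $-\eps$. If $e_k$ is not among the $a_i$, add it to the list with coefficient zero; by Lemma~\ref{lem:Positive}, no two entries of the list become proportional. So we may assume that $a_1=e_k$.

For $i\geq2$, write $a_i=\lambda_ia+\kappa_ie_k$, where $\lambda_i\neq0$. The vector $a$ has a positive entry in some position other than $k$, and the corresponding entry of $a_i$ is non-negative. Hence $\lambda_i>0$. Therefore all the numbers $\omega(a_i,e_k)$ with $i\geq2$ have sign $-\eps$, and all the pairs $(y,a_i)$ with $i\geq 2$ have side $-\eps$. Put
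\[
a_1'=e_k'=-\phi_{-\eps}(a_1),\qquad a_i'=\phi_{-\eps}(a_i)\quad(i\geq2).
\]
The pair $(y',a_1')$ is admissible by (T1), and the other pairs $(y',a_i')$ are admissible by assumption. No two of the $a_i'$ are proportional, and $|\omega'(a_i',a_j')|=|\omega(a_i,a_j)|$ for all $i,j$. So the root system is unchanged. By Lemma~\ref{lem:Phi}(c),
\[
a'=\phi_{-\eps}(a)+|\omega(a,e_k)|\,e_k'
=\Big(-\beta_1+\sum_{i\geq2}|\omega(a_i,a_1)|\,\beta_i\Big)a_1'+\sum_{i\geq2}\beta_ia_i'.
\]
Comparing with~\eqref{eq:Refl}, we see that the coefficients form the root $\rho_1(\beta)$. Some $\beta_i$ with $i\geq2$ is positive, because $a$ is not proportional to $e_k$. So $\rho_1(\beta)$ is a positive root by Theorem~\ref{thm:Tits}. In view of~\eqref{eq:Stem}, this verifies (T2) for $(x',a')$ and proves the claim.

We now prove the theorem by induction on the depth. Assume first that the stem of $(x,a)$ lies in the half-space $\{z:\eps\,z(e_k)\geq0\}$. If the depth is zero, then $a=e_j$ and $\eps b_{jk}\geq0$. In this case $a'=e_j'$, and (T1) applies. If the depth is positive, we apply the claim.

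Otherwise, the stem crosses $e_k^\perp$ at an interior point $y$. The pair $(y,a)$ is admissible of the same depth, with the remaining part of the stem as its stem. This part lies in the closed half-space given by the side of $(y,a)$, so the theorem holds for $(y,a)$ by the previous paragraph. Finally, $(x,a)$ is obtained from $(y,a)$ by (T2) with $r=1$ and $\beta=\alpha_1$, and the claim completes the proof.
\end{proof}

\begin{exam}
Let $Q$ be of type $I_2(m)$. Every vertex of every tree then lies at the origin, and the root attached to it is a root of $I_2(m)$. In higher rank a tree has many vertices, and the root systems attached to them can have any rank.
\end{exam}

\section{$c$-vectors and $g$-vectors}
\label{section-cg}

We continue to assume (J), except in Theorem~\ref{thm:Main}.

\subsection{Sign-coherence}

A point $x$ with $x(e_j)=0$ satisfies $Z(x)=Ke_j$ precisely when its other coordinates are linearly independent over $K$. Since $K$ is countable, such points are dense in $e_j^\perp$.

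\begin{prop}\label{prop:Walls}
Let $u\in\tree_n$, and let $x\in V_u^*$ satisfy $Z(x)=Ke_j$. Put $x_t=\mu_{u,t}(x)$. Then there are vectors $a_t\in V_t$ for $t\in\tree_n$, with $a_u=e_j$, such that $(x_t,a_t)$ is admissible and $Z(x_t)=Ka_t$. For every edge from $t$ to $t'$ with label $k$, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $x_t(e_k)\neq0$, and $a_{t'}=\phi_\eps(a_t)$, where $\eps$ is the sign of $x_t(e_k)$;
\item $x_t(e_k)=0$, $a_t=e_k$ and $a_{t'}=e_k'$.
\end{enumerate}
\end{prop}
\begin{proof}
We define $a_t$ by moving away from $u$. If $x_t(e_k)\neq0$, use Theorem~\ref{thm:Tree}. Otherwise $e_k\in Ka_t$, so $a_t=e_k$ by Lemma~\ref{lem:Positive}, and $(x_{t'},e_k')$ is admissible by (T1). In both cases $Z(x_{t'})=\phi_\eps(Z(x_t))$. Conditions (i) and (ii) are symmetric in $t$ and $t'$ by Lemma~\ref{lem:Phi}(b).
\end{proof}

Let $O_t^+$ and $O_t^-$ be the open positive and negative orthants in $V_t^*$.

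\begin{thm}\label{thm:Coherent}
For all $t,u\in\tree_n$, no coordinate of $\mu_{t,u}$ vanishes anywhere on $O_t^+$ or $O_t^-$. Consequently, there are isometries $A^\pm_{t,u}\colon V_u\to V_t$ such that
\[
\mu_{t,u}(x)=x\circ A^\pm_{t,u}\qquad\text{for all }x\in\ol{O_t^\pm}.
\]
The vectors $A^\pm_{t,u}(e_j)$ are sign-coherent, and $C^t_u$ is the matrix of $A^+_{t,u}$.
\end{thm}
\begin{proof}
Suppose that the open set $\mu_{t,u}(O_t^\pm)$ meets $e_j^\perp$. Then it contains a point $x$ with $Z(x)=Ke_j$. By Proposition~\ref{prop:Walls} and Lemma~\ref{lem:Positive}, the point $x_t\in O_t^\pm$ vanishes on the non-zero non-negative vector $a_t$. This is impossible.

The orthants are connected, so the sign used at each mutation is constant on them. We may thus define $A^\pm_{t,u}$ as the composite of the corresponding maps $\phi_\eps^{-1}$, and the formula extends to the closure by continuity. No point of $O^\pm_t$ vanishes on $A^\pm_{t,u}(e_j)$, so this vector is sign-coherent. Taking $x=e_i^*$ gives the last statement.
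\end{proof}

For later use, note that if $u$ and $u'$ are joined by an edge labelled $k$, then
\begin{equation}\label{eq:Rec}
A^\pm_{t,u'}=A^\pm_{t,u}\,\phi_\eps^{-1},\qquad\text{where }\eps=\pm\sgn A^\pm_{t,u}(e_k).
\end{equation}

\begin{thm}\label{thm:Main}
For any quiver $Q$, conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{intro:Main} are equivalent to each other and to \textup{(J)}.
\end{thm}
\begin{proof}
Conditions (a) and (b) are equivalent to (J) by Propositions~\ref{prop:Discrete} and~\ref{prop:Dup}. If (J) holds, then it holds throughout $\D(Q)$, and Theorem~\ref{thm:Coherent} gives (c). Finally, (c) implies (b) by Lemma~\ref{lem:Rank2}.
\end{proof}

\subsection{Duality and the $g$-vector fan}

In the integer setting, the next lemma follows from $\det C^t_u=\pm1$. Here it comes from the trees.

\begin{lem}\label{lem:Axis}
If $A^\pm_{t,u}(e_l)=\lambda e_k$, then $|\lambda|=1$.
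\end{lem}
\begin{proof}
Choose $x\in\ol{O_t^\pm}$ with $Z(x)=Ke_k$, and apply Proposition~\ref{prop:Walls} starting from $a_t=e_k$. In case (i), the sign $\eps$ agrees with the one used to define $A^\pm_{t,u}$. In case (ii), the new vector is $-\phi_\eps$ of the old one, for either sign $\eps$. So, up to sign, $a_u$ equals $(A^\pm_{t,u})^{-1}(e_k)=\lambda^{-1}e_l$. Now apply Lemma~\ref{lem:Positive}.
\end{proof}

With this in hand, the argument of Nakanishi and Zelevinsky~\cite{NZ} for tropical duality goes through. We give it in our notation.

\begin{prop}\label{prop:Duality}
We have $A^+_{t,u}=(A^-_{u,t})^{-1}$ for all $t,u\in\tree_n$.
\end{prop}
\begin{proof}
We use induction on the distance from $t$ to $u$. For distance at most one, the claim is Lemma~\ref{lem:Phi}(b). Otherwise, let the path begin with an edge labelled $k$ from $t$ to $t_1$, and end with an edge labelled $l$ from $u_1$ to $u$. Let $\phi_\pm\colon V_{t_1}\to V_t$ and $\psi_\pm\colon V_{u_1}\to V_u$ be the maps for these edges, and put $D=A^+_{t_1,u_1}$. The induction hypothesis and~\eqref{eq:Rec} give
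\[
A^+_{t,u_1}=\phi_\sigma D,\qquad A^-_{u,t_1}=\psi_\eps D^{-1},
\]
where $\sigma=-\sgn D^{-1}(e_k)$ and $\eps=\sgn D(e_l)$. Applying~\eqref{eq:Rec} once more,
\[
A^+_{t,u}=\phi_\sigma D\psi_{\eps'}^{-1},\qquad (A^-_{u,t})^{-1}=\phi_{\sigma'}D\psi_\eps^{-1},
\]
where $\eps'=\sgn\phi_\sigma D(e_l)$ and $\sigma'=-\sgn\psi_\eps D^{-1}(e_k)$.

Suppose that $D(e_l)$ is not proportional to $e_k$. Since $\phi_\sigma$ changes only the $k$-th coordinate, we have $\eps'=\eps$. Similarly $\sigma'=\sigma$, and we are done. Otherwise, $D(e_l)=\eps e_k$ by Lemma~\ref{lem:Axis}. Then $\sigma=\eps'=-\eps$ and $\sigma'=\eps$, and $DT_{e_l}=T_{e_k}D$. By Lemma~\ref{lem:Phi}(c),
\[
\phi_{-\eps}D\psi_{-\eps}^{-1}=\phi_\eps T_{e_k}^{-\eps}DT_{e_l}^{\eps}\psi_\eps^{-1}=\phi_\eps D\psi_\eps^{-1},
\]
as required.
\end{proof}

Following~\cite{DT1}, we define the \emph{$G$-matrix} $G^t_u$ to be the inverse transpose of $C^t_u$. As the $c$-vectors are sign-coherent, this agrees with the recursive definition~\cite{NZ,AC1}. The columns of $G^t_u$ are the \emph{$g$-vectors}. They span a simplicial cone in $V_t^*$, which we call a \emph{$g$-cone}.

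\begin{cor}\label{cor:Fan}
The rows of $G^t_u$ are sign-coherent. For fixed $t$, the $g$-cones and their faces form a fan.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:Duality}, the rows of $G^t_u$ are the columns of $A^-_{u,t}$, which are sign-coherent. For the same reason, the $g$-cone of $u$ is $-\mu_{u,t}(\ol{O_u^-})$.

Let $u,u'\in\tree_n$. By Theorem~\ref{thm:Coherent}, the cone $\mu_{u,u'}(\ol{O_u^-})$ lies in a closed orthant of $V_{u'}^*$. Its intersection with $\ol{O_{u'}^-}$ is obtained by setting to zero the coordinates that are positive on its interior, and so is one of its faces. All the maps $\mu_{u,\bullet}$ are linear on $\ol{O_u^-}$. Hence the $g$-cones of $u$ and $u'$ meet in a face of the first. By symmetry, they meet in a face of the second.
\end{proof}

\section{Newton polytopes}
\label{section-poly}

Fix an initial vertex $t_0\in\tree_n$. In the integer case, taking Newton polytopes in the recursion for $F$-polynomials~\cite{FZ} gives the relation~\eqref{eq:Exchange} below. Solving it requires a Minkowski subtraction at every step, in the same way that the Laurent phenomenon requires a division.

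\begin{thm}\label{thm:Polytopes}
Suppose that $\Gamma_Q$ is discrete. There is a unique family of convex polytopes $P_{j;t}\subset V_{t_0}$ with $P_{j;t_0}=\{0\}$ such that, for every edge from $t$ to $t'$ with label $k$, we have $P_{j;t'}=P_{j;t}$ for $j\neq k$, and
\begin{equation}\label{eq:Exchange}
P_{k;t}+P_{k;t'}=\conv\bigcup_{\eps=\pm1}\Big([\eps c]_++\sum_i[\eps b_{ik}]_+P_{i;t}\Big).
\end{equation}
Here $(b_{ij})$ is the matrix of $Q_t$, and $c$ is the $k$-th column of $C^{t_0}_t$. Each $P_{j;t}$ lies in the closed positive orthant and contains the origin.
\end{thm}
\begin{proof}
Represent a polytope $P$ by the function $x\mapsto\max_{v\in P}(-x(v))$ on $V^*_{t_0}$. This turns Minkowski sums into sums and convex hulls into maxima, so uniqueness is clear. Relation~\eqref{eq:Exchange} is symmetric in $t$ and $t'$, so we may assume that $t$ is the vertex nearer to $t_0$.

Write $A_t=A^+_{t_0,t}$ and $x_t=\mu_{t_0,t}(x)$, and let $\sigma=\sgn c$. Define piecewise linear maps $f_t\colon V_{t_0}^*\to V_t$ by $f_{t_0}=0$ and
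\begin{equation}\label{eq:F}
f_{t'}(x)=\phi_\sigma f_t(x)+[-\sigma x_t(e_k)]_+\,e_k'.
\end{equation}
We claim that
\begin{equation}\label{eq:Sep}
x_t(v)=x(A_tv)-\omega_t(f_t(x),v)\qquad\text{for all }v\in V_t.
\end{equation}
Indeed, Lemma~\ref{lem:Phi}(c) gives $x_{t'}(\phi_\sigma v)=x_t(v)+[-\sigma x_t(e_k)]_+\,\omega_t(e_k,v)$. By~\eqref{eq:Rec} and~\eqref{eq:F}, the right-hand side of~\eqref{eq:Sep} changes in the same way. So the claim follows by induction.

Let $f_{j;t}$ be the $j$-th coordinate of $f_t$. Substituting~\eqref{eq:Sep} with $v=e_k$ into~\eqref{eq:F}, we obtain
\[
f_{k;t}+f_{k;t'}=\max\Big(\sum_i[-\sigma b_{ik}]_+f_{i;t},\ -x(\sigma c)+\sum_i[\sigma b_{ik}]_+f_{i;t}\Big),
\]
which is~\eqref{eq:Exchange} in te/rms of functions. It remains to prove that each $f_{j;t}$ is convex. We will also use the following consequence of~\eqref{eq:F}, \eqref{eq:Sep} and Lemma~\ref{lem:Phi}(c). On the set where $x_t(e_k)$ has a given sign $\eps$,
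\begin{equation}\label{eq:Feps}
f_{t'}(x)=\phi_\eps f_t(x)-x([-\eps c]_+)\,e_k'.
\end{equation}

Let $x$ be a point with $\dim Z(x)\leq1$, and consider the path from $t_0$ to $t$. If the coordinate being mutated is non-zero at every step, then $f_t$ is linear near $x$. Otherwise, Proposition~\ref{prop:Walls} provides non-negative vectors $a_u$ for all $u\in\tree_n$. Put $a=a_{t_0}$. We claim that for $u$ on the path and $z$ near $x$,
\[
z_u(a_u)=\pm z(a)\qquad\text{and}\qquad f_u(z)=\ell_u(z)+\tfrac12\nu_u\,|z(a)|\,a_u,
\]
where $\ell_u$ is linear and $\nu_u\in\{0,1\}$. A step of type (i) preserves these formulas and the value of $\nu_u$, by~\eqref{eq:Feps}. At a step of type (ii), we have $\phi_\sigma(a_u)=-e_k'$, and $[-\sigma z_u(e_k)]_+$ differs from $\frac12|z(a)|$ by a linear function. So by~\eqref{eq:F}, such a step preserves the formulas and replaces $\nu_u$ by $1-\nu_u$.

Since $a_t$ is non-negative, each $f_{j;t}$ is convex near $x$. The points with $\dim Z(x)\geq2$ form a countable union of subspaces of codimension two, which almost every line avoids. By continuity, $f_{j;t}$ is convex. Being piecewise linear and positively homogeneous, it represents a polytope $P_{j;t}$. Finally,~\eqref{eq:F} shows that $f_t$ vanishes on $O^+_{t_0}$, which gives the last assertion.
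\end{proof}

\section{Examples and unfoldings}
\label{section-ex}

\subsection{Integer matrices}

Let $(m_{ij})$ be an integer matrix with $d_im_{ij}=-d_jm_{ji}$ for some $d_i>0$, and let $Q$ be its skew-symmetric rescaling, $b_{ij}=\sqrt{d_i/d_j}\,m_{ij}$. Rescaling commutes with mutations and multiplies the entries of $C$-matrices by positive numbers~\cite{Reading,AC1}. In the basis $v_j=e_j/\sqrt{d_j}$, we have $T_{e_k}(v_j)=v_j+m_{jk}v_k$, and $\ker\omega$ is a rational subspace. So $\Gamma_Q$ preserves a lattice in $\ol V$, and is discrete. Theorem~\ref{thm:Coherent} thus recovers the sign-coherence theorem of~\cite{DWZ,GHKK}.

\subsection{Fuchsian groups}

Equip $\real^2$ with the form $\det$, and let $\Lambda\subset\SL_2(\real)$ be a discrete subgroup. Call $v\neq0$ a \emph{cusp vector} of $\Lambda$ if $T_v\in\Lambda$. Each parabolic fixed point of $\Lambda$ gives such vectors.

\begin{cor}
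Let $v_1,\ldots,v_n$ be cusp vectors of a discrete subgroup of $\SL_2(\real)$. Then the quiver with $b_{ij}=\det(v_i,v_j)$ has discrete monodromy, so Theorems~\ref{intro:Main}, \ref{intro:Fan} and~\ref{thm:Polytopes} apply to it. Every quiver with discrete monodromy whose matrix has rank two arises in this way, once isolated vertices are removed.
\end{cor}
\begin{proof}
If the $v_i$ are collinear, then $B=0$. Otherwise, the map $e_i\mapsto v_i$ identifies $\ol V$ with $\real^2$, and $\Gamma_Q$ with a subgroup of the given group. For the converse, take $\Lambda=\Gamma_Q$.
\end{proof}

\begin{exam}
Let $\det(v,w)=\lambda\in\J$ with $\lambda>0$. By Hecke's theorem, $T_v$ and $T_w$ generate a discrete group. The pair $(v,w)$ gives the quiver of type $I_2(m)$ when $\lambda=2\cos(\pi/m)$. The list $(v,w,-v,-w)$ gives the oriented square with all weights equal to $\lambda$. Any other finite list from the orbits of $\pm v$ and $\pm w$ is allowed as well.
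\end{exam}

Fuchsian groups with many cusps have deformation spaces of large dimension, so we obtain continuous families of sign-coherent mutation classes with arbitrarily many vertices.

\subsection{An open set}

The following ping-pong argument gives non-integer examples whose matrices have large rank.

\begin{prop}
Suppose that $|b_{ij}|\geq3$ and $|b_{ij}b_{jk}|\geq6|b_{ik}|$ for all distinct $i,j,k$. Then $\Gamma_Q$ is discrete.
\end{prop}
\begin{proof}
Let $a=T_{e_{j_r}}^{m_r}\cdots T_{e_{j_1}}^{m_1}(e_{j_0})$, where consecutive indices are distinct and the exponents are non-zero. Put $y_i=\omega(a,e_i)$ and $j=j_r$. We claim that there is a number $s$ with $|s|\geq1$ such that
\[
|y_i-sb_{ji}|\leq\tfrac13|sb_{ji}|\quad(i\neq j),\qquad |y_j|\leq|s|,
\]
and that $y_j=0$ or $|y_j|\geq2$. The claim gives $|y_i|\geq2$ for $i\neq j$. Since $\omega$ is invariant under $\widetilde\Gamma_Q$, this proves (J).

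For $r=0$, take $s=1$. Applying $T_{e_k}^m$ with $k\neq j$ replaces $y_i$ by $y_i+s'b_{ki}$, where $s'=my_k$. We have $|s'|\geq|y_k|\geq\frac23|sb_{jk}|\geq2|s|$. For $i\neq j,k$, it follows that
\[
|y_i|\leq\tfrac43|sb_{ji}|\leq\tfrac29|sb_{jk}b_{ki}|\leq\tfrac13|s'b_{ki}|.
\]
Also $|y_j|\leq|s|\leq\frac13|s'b_{kj}|$, and $y_k$ is unchanged. So the claim holds for the new vector, with $k$ and $s'$ in place of $j$ and $s$.
\end{proof}

\subsection{Weighted unfoldings}

In type $H_3$, let $b_{12}=1$, $b_{23}=\varphi=2\cos(\pi/5)$ and $b_{13}=0$. Then $e_3=-\varphi e_1$ in $\ol V$. As $\varphi^2$ is irrational, $T_{e_1}$ and $T_{e_3}$ generate a non-discrete group. By Lemma~\ref{lem:Tuples}(a), the monodromy group of type $H_4$ is not discrete either. These types are nevertheless covered by the following observation.

Recall from~\cite{DT1} that a \emph{weighted unfolding} of $Q$ is a quiver $\wh Q$ with matrix $(s_{pq})$, whose vertices carry weights $w_p>0$ and are partitioned into blocks $E_1,\ldots,E_n$. We absorb the rescaling allowed in~\cite{DT1} into the weights. The requirement is that
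\[
\sgn s_{pq}\in\{0,\sgn b_{ij}\}\qquad\text{and}\qquad\sum_{p\in E_i}w_ps_{pq}=b_{ij}w_q\qquad(p\in E_i,\ q\in E_j),
\]
and that this persists when mutations of $Q$ at $k$ are matched with mutations of $\wh Q$ at all vertices of $E_k$. If $\wh Q$ is an integer quiver, then each $-b_{ij}^2$ is an eigenvalue of an integer matrix. So a quiver with a transcendental weight has no integer unfolding.

\begin{prop}
If $Q$ has a weighted unfolding with discrete monodromy, then every quiver in the mutation class of $Q$ has sign-coherent $c$-vectors.
\end{prop}
\begin{proof}
Lift a point $x$ for $Q$ to the point for $\wh Q$ with coordinates $w_p\,x(e_i)$, where $p\in E_i$. The coordinates in $E_k$ all have the same sign, and there are no arrows inside $E_k$. The conditions above therefore show that mutation at $E_k$ sends the lift of $x$ to the lift of $\mu_k(x)$. Positive points lift to positive points. By Theorem~\ref{thm:Coherent} for $\wh Q$, no coordinate of $\mu_{t,u}$ vanishes on $O_t^+$. We conclude as in the proof of that theorem.
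\end{proof}

For the unfoldings of $H_3$ and $H_4$ to $D_6$ and $E_8$, this recovers the sign-coherence proved in~\cite{DT1}.

\begin{rem}\label{rem:Gap}
The only use of (J) in Section~\ref{section-trees} is to apply Theorem~\ref{thm:Tits} to vectors that meet at a vertex of a tree. Their pairings need not be weights in the mutation class. For example, in an acyclic triangle with $b_{12}=1$ and $b_{13},b_{32}\geq2$, the vanishing cycle $e_1+e_2$ satisfies $\omega(e_1+e_2,e_3)=b_{13}-b_{32}$, which can be any real number. To prove the conjecture of Akagi and Yurikusa by our method, one would have to show that the reflections which actually occur at such a vertex keep its root positive. We do not know how to do this.
\end{rem}

\end{document}
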